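\documentclass[12pt]{article}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\al{\alpha}
\def\eps{\varepsilon}
\def\om{\omega}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\P{\mathbf P}
\DeclareMathOperator\spa{span}
\DeclareMathOperator\re{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Multivariate Lagrange interpolation at checkerboard nodes of arbitrary pattern and period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit formula, in any number $d$ of variables, for Lagrange basis polynomials of least degree at the checkerboard nodes of an arbitrary rectangular grid. More generally, we split each axis into two parts, which need not interlace, and treat every union of the resulting $2^d$ subgrids. For these sets we find a unisolvent monomial space of least degree and all vanishing polynomials. We then replace parity by congruence modulo $q$. If the full grid requires degree $N$, then degree $\lfloor N/2\rfloor$ still suffices when $q$ is even or $d=2$. This is false for $q=3$ and $d\ge3$, where we prove that the sharp bound is $\lfloor5N/9\rfloor$.
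\end{abstract}

\section{Introduction}

Let $n=(n_1,\dots,n_d)$ be a vector of nonnegative integers with sum $N$, and let $X_i=\{\xi_{i,0}>\xi_{i,1}>\cdots>\xi_{i,n_i}\}\subset\R$ for $1\le i\le d$. The points of the grid $X=X_1\times\cdots\times X_d$ are written as $\xi_r=(\xi_{1,r_1},\dots,\xi_{d,r_d})$, where $r$ runs through
$B=\{r\in\Z^d:0\le r_i\le n_i\}$. With $|r|=r_1+\cdots+r_d$, the two checkerboard sets are
\begin{equation}\label{S}
S_\tau=\{\xi_r:~|r|\equiv\tau\pmod2\},\qquad\tau=0,1.
\end{equation}
We study Lagrange interpolation of least degree at these sets and at two wider families of nodes.

For $d=2$, the sets \eqref{S} include the Padua points \cite{Bos06,Bos07} and the nodes of Xu \cite{Xu96}. Lagrange basis polynomials for arbitrary coordinates were obtained by Harris \cite{Harris18} when $n_2=n_1$, and by Harris and Simanek \cite{HS21} when $n_2=n_1+1$. Cao, Ghimire and Wang \cite{CGW} treated all $n_1$ and $n_2$. They found a formula of degree $\lfloor N/2\rfloor$ and proved its uniqueness modulo an explicit space of vanishing polynomials. Floater \cite{Floater17} had shown that two interlacing grids in the plane are unisolvent for a large class of polynomial spaces. For $d\ge3$, the closest results known to us are those of Li, Sun and Xu \cite{LSX09} and of Dencker and Erb \cite{DE17}. They concern unions of two subgrids and require Chebyshev coordinates. When every $n_i=1$, the halving of the degree on a parity class is the device of Smolensky \cite{Smolensky87}.

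We first extend the theorems of \cite{CGW} to every dimension and show that $\lfloor N/2\rfloor$ is the exact degree as soon as two of the $n_i$ are positive (Theorems \ref{thm-cb} and \ref{thm-cbmin}). Neither the checkerboard pattern nor the interlacing is needed for an exact answer. Given any colorings $\eps_i:X_i\to\{\pm1\}$ and any pattern $E\subset\{\pm1\}^d$, put
\begin{equation}\label{SE}
S_E=\{x\in X:~(\eps_1(x_1),\dots,\eps_d(x_d))\in E\}.
\end{equation}
We construct Lagrange basis polynomials of least degree for $S_E$, and prove that they are unique in a space spanned by monomials (Theorems \ref{thm-ex} and \ref{thm-un}).

It is then natural to expect that degree $\lfloor N/2\rfloor$ also suffices for the sparser sets
\begin{equation}\label{Sq}
S_{\tau,q}=\{\xi_r:~|r|\equiv\tau\pmod q\},\qquad q\ge2.
\end{equation}
We prove this for $d=2$ and for even $q$, and disprove it in general. For odd $q$ we obtain the bound $\lfloor(q^2+1)N/(2q^2)\rfloor$, and for $q=3$ we show that this bound, $\lfloor5N/9\rfloor$, is attained on arbitrarily large three-dimensional grids (Theorem \ref{thm-q}). For odd $q\ge5$ and $d\ge3$ we have not determined the best constant. It lies between $1/2$ and $1/2+1/(2q^2)$.

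We write $\P_D$ for the space of polynomials of total degree at most $D$. A \emph{Lagrange basis polynomial} for a node $a$ of a set $S\subset X$ equals $1$ at $a$ and $0$ at the other nodes of $S$. A \emph{vanishing polynomial} equals $0$ on $S$. The \emph{interpolation degree} $\delta(S)$ of a nonempty set $S$ is the least $D$ such that every node has a Lagrange basis polynomial in $\P_D$. Let $\om_i(x_i)=\prod_{r}(x_i-\xi_{i,r})$. We identify a function on $X$ with its unique interpolant of degree at most $n_i$ in each $x_i$, and this defines the degree of the function. Reduction modulo the $\om_i$ shows that a polynomial in $\P_D$ restricts to a function of degree at most $D$.

Section 2 contains three univariate lemmas and a dual description of $\delta(S)$. The Lagrange basis polynomials for $S_E$ are constructed in Section 3, and their uniqueness and minimality are proved in Section 4. Section 5 deals with period $q$.

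\section{Preliminary results}

For functions $f,g$ on $X$, define the nondegenerate bilinear form
$$[f,g]=\sum_{a\in X}\frac{f(a)g(a)}{\om_1'(a_1)\cdots\om_d'(a_d)}.$$
By the Lagrange formula, this is the coefficient of $x_1^{n_1}\cdots x_d^{n_d}$ in the interpolant of $fg$. Hence
\begin{equation}\label{van}
[f,g]=0\quad\text{if}\quad\deg f+\deg g<N.
\end{equation}
In the next three lemmas $d=1$, and we drop the index $i$. Note that $\om'(\xi_r)$ has the sign $(-1)^r$. Part (ii) of the first lemma is, up to normalization, a result of Harris \cite{Harris18}; see also \cite[Lemma 2.1]{CGW}.

\begin{lem}\label{lem-basis}
Let $\eps:X\to\{\pm1\}$ be any coloring.
\begin{enumerate}[(i)]
\item There are polynomials $p_0,\dots,p_n$ with $\deg p_k=k$, an involution $k\mapsto k^*$ of $\{0,\dots,n\}$, and signs $\eta_k$, equal to $1$ when $k\ne k^*$, such that
\begin{equation}\label{inv}
\eps p_k=\eta_kp_{k^*}\quad\text{on }X.
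\end{equation}
\item If $\eps(\xi_r)=(-1)^r$, then \eqref{inv} holds with $k^*=n-k$ and $\eta_k=1$ for the polynomials $p_k$ with positive leading coefficients that are orthonormal for the weights $1/|\om'(\xi_r)|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\rho_0=\om$ and let $\rho_1$ be the interpolant of $\eps$. These polynomials are coprime. Run the Euclidean algorithm
$$\rho_{l+1}=\rho_{l-1}-Q_l\rho_l,\qquad t_{l+1}=t_{l-1}-Q_lt_l,\qquad1\le l\le L,$$
with $t_0=0$ and $t_1=1$, until $\rho_{L+1}=0$. The degrees $m_l=\deg Q_l$ are positive and add up to $n+1$. For $1\le l\le L$ we have
$$\deg t_l=\sum_{j<l}m_j,\qquad\deg\rho_l=\sum_{j>l}m_j,\qquad\eps t_l=\rho_l\quad\text{on }X.$$
For $k=\deg t_l+j$ with $0\le j<m_l$, put $u_k=x^jt_l$ and $k^*=\deg\rho_l+j$. Then $\deg u_k=k$, $\deg(\eps u_k)=k^*$, and $k\mapsto k^*$ is a permutation of $\{0,\dots,n\}$.

Since the $\eps u_j$ have distinct degrees, every function $f$ of degree $k$ satisfies $\deg(\eps f)\ge k^*$. Taking $f=\eps u_k$, which has degree $k^*$, gives $k\ge k^{**}$ for all $k$. As $k\mapsto k^{**}$ is a permutation, $k^{**}=k$. If $k<k^*$, set $p_k=u_k$ and $p_{k^*}=\eps u_k$. If $k=k^*$, choose the sign $\eta_k$ so that $p_k=u_k+\eta_k\eps u_k$ has degree exactly $k$.

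(ii) The inner product is $\langle f,g\rangle=[\eps f,g]$. The functions $\eps p_k$ are orthonormal, and by \eqref{van} each $\eps p_k$ lies in $\spa\{p_{n-k},\dots,p_n\}$. Induction on $k$ gives $\eps p_k=\pm p_{n-k}$. The sign is $+$, because $\langle\eps p_k,p_{n-k}\rangle=[p_k,p_{n-k}]$ is the product of the two leading coefficients.
\end{proof}

The next two lemmas are used only in Section 5. Fix $q\ge2$ and put
\begin{equation}\label{mu}
\mu=\frac12\quad(q\text{ even}),\qquad\mu=\frac12-\frac1{2q^2}\quad(q\text{ odd}).
\end{equation}
The space $V$ of real functions on $X$ is the direct sum of the spaces $V_c$, $c\in\Z/q\Z$, of functions supported on $\{\xi_r:r\equiv c\}$. We call a subspace $U$ \emph{graded} if $U=\bigoplus_c(U\cap V_c)$. The nonzero elements of any subspace $U$ have exactly $\dim U$ different degrees, and we denote the sum of these degrees by $\Delta(U)$.

\begin{lem}\label{lem-slope}
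Every graded subspace $U$ satisfies $\Delta(U)\ge\mu n\dim U$.
\end{lem}

\begin{proof}
Let $s=\dim U$. Suppose first that $U$ is any subspace invariant under multiplication by $\eps(\xi_r)=(-1)^r$. The form $[\cdot,\cdot]$ is nondegenerate on $U$, since $[f,\eps f]>0$ for $f\ne0$. Take a basis $f_1,\dots,f_s$ with distinct degrees. The matrix $([f_j,f_k])$ has a nonzero determinant, so there is a permutation $\pi$ with $[f_j,f_{\pi(j)}]\ne0$ for all $j$. By \eqref{van}, $\deg f_j+\deg f_{\pi(j)}\ge n$. Summation gives $\Delta(U)\ge ns/2$. This settles the case of even $q$.

Now let $q$ be odd. Put $s_c=\dim(U\cap V_c)$ and $\nu_c=\dim V_c\le n/q+1$. Fix $c$, and let $U'$ be the sum of the $U\cap V_{c'}$ with $c'\ne c$. Every element of $U'$ is divisible by $\prod_{r\equiv c}(x-\xi_r)$. We regard the quotients as functions on the remaining $n+1-\nu_c$ nodes, and number these nodes consecutively. Successive nodes of one residue class now have indices differing by $q-1$, which is even. So the space of quotients is invariant under the alternating sign of the remaining nodes, and the first paragraph gives
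$$\Delta(U)\ge\Delta(U')\ge(s-s_c)\Big(\nu_c+\frac{n-\nu_c}2\Big)=\frac{(s-s_c)(n+\nu_c)}2.$$
Adding these $q$ inequalities and using $\sum_c\nu_c=n+1$, we obtain
$$2q\,\Delta(U)\ge s(qn+1)-\sum_cs_c\nu_c\ge sn\Big(q-\frac1q\Big).\qedhere$$
\end{proof}

We now convert this bound into an inequality that is preserved by tensor products. The idea of doing so by choosing a suitable inner product is taken from Totaro's proof \cite{Totaro94} of the tensor product theorem of Faltings and W\"ustholz \cite{FW94}. We prove the version we need directly.

\begin{lem}\label{lem-metric}
For every $\beta<\mu n$ there is an inner product $h$ on $V$, making the $V_c$ mutually orthogonal, with the following property. If $e_0,\dots,e_n$ are $h$-orthonormal and $\deg e_k=k$, then
\begin{equation}\label{metric}
\sum_{k=0}^nk\,h(f,e_k)^2\ge\beta\,h(f,f)\qquad\text{for all }f\in\bigcup_cV_c.
\end{equation}
\end{lem}

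\begin{proof}
Identify $V$ with $\R^{n+1}$ by the values at the nodes. Let $\mathcal H$ be the set of positive definite symmetric matrices $h$ that are block diagonal for the $V_c$ and have all eigenvalues at most $1$. Let $W_k(h)$ be the Gram determinant of $1,x,\dots,x^k$ with respect to $h$, so that $W_n(h)$ is a fixed positive multiple of $\det h$. We claim that
$$\Phi(h)=\sum_{k=0}^{n-1}\log W_k(h)-(n-\beta)\log W_n(h)$$
attains a minimum on $\mathcal H$. By compactness, it suffices to show that any sequence in $\mathcal H$ whose least eigenvalue tends to $0$ has a subsequence along which $\Phi\to\infty$.

Each member of the sequence has eigenvalues $\theta_1\le\cdots\le\theta_{n+1}\le1$ and a corresponding Euclidean orthonormal eigenbasis $v_1,\dots,v_{n+1}$ contained in $\bigcup_cV_c$. Pass to a subsequence along which each $v_j$ converges to some $\bar v_j$. The spaces $U_l=\spa\{\bar v_1,\dots,\bar v_l\}$ are graded. Let $M$ be the matrix whose columns are the coordinates of $1,\dots,x^k$ in the basis $(v_j)$, and let $M_I$ be its submatrix with row set $I$. The Cauchy--Binet formula gives
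$$W_k(h)=\sum_{\#I=k+1}(\det M_I)^2\prod_{j\in I}\theta_j.$$
The set $I_k=\{l:\P_k\cap U_l\ne\P_k\cap U_{l-1}\}$, where $U_0=\{0\}$, has $k+1$ elements. Choosing an element of $\P_k\cap U_l$ outside $U_{l-1}$ for each $l\in I_k$ gives a basis of $\P_k$ that is triangular in the rows $I_k$ with respect to $(\bar v_j)$. Therefore $\det M_{I_k}$ has a nonzero limit. Write $-\log\theta_j=t_j+\cdots+t_{n+1}$ with all $t_l\ge0$. With constants $C,C'$, we eventually have
$$\log W_k(h)\ge\sum_{j\in I_k}\log\theta_j-C=-\sum_lt_l\dim(\P_k\cap U_l)-C,$$
while $\log\det h=-\sum_llt_l$. Since $\sum_{k<n}\dim(\P_k\cap U_l)=nl-\Delta(U_l)$, Lemma \ref{lem-slope} gives
$$\Phi(h)\ge\sum_lt_l\big(\Delta(U_l)-\beta l\big)-C'\ge(\mu n-\beta)\log\frac1{\theta_1}-C'\to\infty.$$
The claim follows.

Let $h$ be a minimizer and let $f\in V_c$. The form $h_t(u,v)=h(u,v)-t\,h(u,f)h(v,f)$ belongs to $\mathcal H$ for small $t\ge0$, and
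$W_k(h_t)=W_k(h)\big(1-t\sum_{j\le k}h(f,e_j)^2\big)$. Hence
$$0\le\frac d{dt}\Phi(h_t)\Big|_{t=0}=\sum_{j=0}^n(j-\beta)\,h(f,e_j)^2,$$
which is \eqref{metric}.
\end{proof}

We return to arbitrary $d$. The last lemma is the classical Cayley--Bacharach duality for a grid; see \cite{EGH96}.

\begin{lem}\label{lem-dual}
If $S\subset X$ is nonempty, then $\delta(S)=N-\min\deg g$, where $g$ runs through the nonzero functions on $X$ supported in $S$.
\end{lem}

\begin{proof}
By \eqref{van}, the functions of degree at most $D$ are orthogonal for $[\cdot,\cdot]$ to those of degree at most $N-D-1$. The bijection $r\mapsto n-r$ of $B$ shows that the dimensions of these two spaces add up to $\#X$, so they are orthogonal complements. Now $\delta(S)>D$ if and only if some nonzero functional $[\cdot,g]$, with $g$ supported in $S$, annihilates $\P_D$. This happens if and only if some such $g$ has degree at most $N-D-1$.
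\end{proof}

\section{Existence of multivariate Lagrange basis polynomials}

Let $S_E$ be a nonempty set of the form \eqref{SE}. Apply Lemma \ref{lem-basis} on each axis, denote the resulting polynomials and signs by $p_{i,k}$ and $\eta_{i,k}$, and put
$$p_\al(x)=\prod_{i=1}^dp_{i,\al_i}(x_i),\qquad\al\in B.$$
These products form a basis of the functions on $X$. For $a\in X$, define the numbers $\lambda_\al(a)$ by expanding the tensor product Lagrange polynomial:
\begin{equation}\label{tensor}
\prod_{i=1}^d\frac{\om_i(x_i)}{\om_i'(a_i)(x_i-a_i)}=\sum_{\al\in B}\lambda_\al(a)p_\al(x).
\end{equation}
Each $\lambda_\al(a)$ is a product of $d$ univariate coefficients. We order multi-indices by $|\al|$, break ties lexicographically, and denote this order by $\prec$. The leading monomial of $p_\al$ is $x^\al$.

Call $k\in B$ \emph{primary} if $k_i\le k_i^*$ for all $i$, where $k_i^*$ refers to the involution of the $i$th axis. For such $k$ let $J_k=\{i:k_i<k_i^*\}$. For $I\subset J_k$, let $k^I$ be obtained from $k$ by replacing $k_i$ with $k_i^*$ for each $i\in I$. Every element of $B$ is $k^I$ for exactly one pair $(k,I)$.

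A function $\phi$ on the cube $\{\pm1\}^{J_k}$ has a unique expansion $\phi(z)=\sum_{I\subset J_k}c_Iz^I$, where $z^I=\prod_{i\in I}z_i$. Put $T_k\phi=\sum_Ic_Ip_{k^I}$. Then every function on $X$ is uniquely a sum $\sum_kT_k\phi_k$ over the primary indices, and \eqref{inv} gives
\begin{equation}\label{T}
T_k\phi(x)=\phi\big((\eps_i(x_i))_{i\in J_k}\big)\,p_k(x),\qquad x\in X.
\end{equation}
Let $E_k$ be the set of $z\in\{\pm1\}^{J_k}$ that become elements of $E$ when they are completed by $z_i=\eta_{i,k_i}$ for $i\notin J_k$. If $x\in X$ and $p_k(x)\ne0$, then \eqref{inv} forces $\eps_i(x_i)=\eta_{i,k_i}$ for all $i\notin J_k$. In terms of indicator functions, \eqref{T} therefore gives $1_{S_E}T_k\phi=T_k(1_{E_k}\phi)$. Consequently,
\begin{equation}\label{split}
\sum_kT_k\phi_k=0\text{ on }S_E\quad\Longleftrightarrow\quad\phi_k=0\text{ on }E_k\text{ for every primary }k.
\end{equation}

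The problem has thus split into independent problems on cubes of dimension at most $d$. We solve these by the usual greedy selection of monomials \cite{MB82}. List the subsets $I\subset J_k$ in increasing order of $k^I$. Retain $I$ if the restriction of $z^I$ to $E_k$ is not in the span of the earlier ones, and let $\mathcal I_k$ be the family of retained subsets. The $z^I$ with $I\in\mathcal I_k$ form a basis of the functions on $E_k$; in particular, $\mathcal I_k$ is empty if $E_k$ is. For every $I\subset J_k$ there are unique rational numbers $c_k(I,K)$ such that
$$z^I=\sum_{K\in\mathcal I_k,~k^K\preceq k^I}c_k(I,K)z^K\quad\text{on }E_k.$$
They are found from a linear system of size at most $2^d$, however large the grid is. Define
\begin{equation}\label{Gamma}
\Gamma=\{k^I:~k\text{ primary},~I\in\mathcal I_k\},\qquad\tilde p_{k^I}=\sum_Kc_k(I,K)\,p_{k^K}.
\end{equation}
By \eqref{split}, $\tilde p_\al=p_\al$ on $S_E$ for every $\al\in B$. Substituting this into \eqref{tensor} proves the following result.

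\begin{thm}\label{thm-ex}
For any dimension, any colorings of the axes and any pattern $E$, the polynomials
\begin{equation}\label{L}
L(x;a)=\sum_{\al\in B}\lambda_\al(a)\,\tilde p_\al(x),\qquad a\in S_E,
\end{equation}
are Lagrange basis polynomials for $S_E$. They belong to $\P_\Gamma=\spa\{p_\al:\al\in\Gamma\}$.
\end{thm}

Next take $\eps_i(\xi_{i,r})=(-1)^r$ and use the orthonormal polynomials of Lemma \ref{lem-basis}(ii). In this case $\Gamma$ depends only on $n$ and $E$, and
$$\lambda_\al(a)=w(a)p_\al(a),\qquad w(a)=\prod_{i=1}^d|\om_i'(a_i)|^{-1}.$$
The set $S_\tau$ corresponds to $E=\{z:z_1\cdots z_d=(-1)^\tau\}$, and
\begin{equation}\label{refl}
p_{n-\al}=(-1)^\tau p_\al\quad\text{on }S_\tau.
\end{equation}
If $J_k$ is nonempty, then $E_k$ is half of the cube $\{\pm1\}^{J_k}$, and $z^{J_k\setminus I}=(-1)^\tau z^I$ on $E_k$. Exactly the earlier member of each complementary pair is therefore retained. Note that $k^{J_k\setminus I}=n-k^I$. If $J_k$ is empty, then $k=n/2$, and $E_k$ is nonempty only for $\tau=0$. Hence
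\begin{equation}\label{Gcb}
\Gamma=\{\al\in B:~\al\prec n-\al\},
\end{equation}
with $n/2$ adjoined if all $n_i$ are even and $\tau=0$. By \eqref{refl}, formula \eqref{L} now takes a closed form.

\begin{thm}\label{thm-cb}
In any dimension, the checkerboard set $S_\tau$ has the Lagrange basis polynomials
\begin{equation}\label{Lcb}
L(x;a)=w(a)\Big(2\sum_{\al\in B,~\al\prec n-\al}p_\al(a)p_\al(x)+p_{n/2}(a)p_{n/2}(x)\Big),\qquad a\in S_\tau,
\end{equation}
where the last term is omitted unless all $n_i$ are even and $\tau=0$. They belong to $\P_{\lfloor N/2\rfloor}$.
\end{thm}

For $d=2$ and $n_2=n_1+\sigma$, this is the degree $n_1+\lfloor\sigma/2\rfloor$ of \cite[Theorem 3.1]{CGW}.

\section{Uniqueness of multivariate Lagrange basis polynomials}

We keep the general set $S_E$ of Section 3, and attach a vanishing polynomial $f_\al$ to each nonnegative multi-index $\al\notin\Gamma$. If $\al\in B$, put $f_\al=p_\al-\tilde p_\al$. If $\al\notin B$, take the least $i$ with $\al_i>n_i$ and put $f_\al=\om_i(x_i)x^\al/x_i^{n_i+1}$. In both cases the leading monomial of $f_\al$ is $x^\al$. By triangularity, the $p_\al$ with $\al\in\Gamma$ and the $f_\al$ with $\al\notin\Gamma$, subject to $|\al|\le D$, form a basis of $\P_D$. Thus
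\begin{equation}\label{dec}
\P_D=(\P_\Gamma\cap\P_D)\oplus\mathbf Q_D,\qquad\mathbf Q_D=\spa\{f_\al:~\al\notin\Gamma,~|\al|\le D\}.
\end{equation}
By \eqref{split} and the choice of $\mathcal I_k$, no nonzero element of $\P_\Gamma$ vanishes on $S_E$. So $\mathbf Q_D$ is the space of all vanishing polynomials in $\P_D$, and interpolation from $\P_\Gamma$ is unique. Moreover, \eqref{dec} shows that the interpolant in $\P_\Gamma$ of a polynomial in $\P_D$ again lies in $\P_D$.

The leading exponent of a nonzero vanishing polynomial lies outside $\Gamma$, since such a polynomial is a combination of the $f_\al$. Applied to $x_if_\al$, this shows that the complement of $\Gamma$ is closed under increasing any coordinate. Since $p_\al$ involves only monomials that divide $x^\al$, the space $\P_\Gamma$ is spanned by monomials. We have proved the following theorem.

\begin{thm}\label{thm-un}
Let $S_E$ be as in \eqref{SE} and $\Gamma$ as in \eqref{Gamma}.
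\begin{enumerate}[(i)]
\item We have $\P_\Gamma=\spa\{x^\al:\al\in\Gamma\}$, and every function on $S_E$ has exactly one interpolant in this space.
\item No other interpolant has lower degree. In particular, each polynomial \eqref{L} has the least possible degree, and $\delta(S_E)=\max_{\al\in\Gamma}|\al|$.
\item For every $D$, the $f_\al$ with $\al\notin\Gamma$ and $|\al|\le D$ form a basis of the vanishing polynomials in $\P_D$. For $D\ge\delta(S_E)$, the Lagrange basis polynomials are unique in $\P_D/\mathbf Q_D$.
\end{enumerate}
\end{thm}

For $S_\tau$, the set $\Gamma$ is given by \eqref{Gcb}. Suppose that at least two $n_i$ are positive. If $N$ is odd, every $\al\in B$ with $|\al|=(N-1)/2$ lies in $\Gamma$. If $N$ is even, there are at least two $\al\in B$ with $|\al|=N/2$. One of them differs from $n/2$, and then either $\al$ or $n-\al$ lies in $\Gamma$. The degree of each polynomial \eqref{Lcb} can be read off with the help of \eqref{refl}, and we obtain the following.

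\begin{thm}\label{thm-cbmin}
If at least two of the $n_i$ are positive, then $\delta(S_\tau)=\lfloor N/2\rfloor$. The least degree of a Lagrange basis polynomial for the node $a\in S_\tau$ is
$$\max\{|\al|:~\al\in B,~|\al|\le N/2,~p_\al(a)\ne0\},$$
and it is attained by \eqref{Lcb}.
\end{thm}

\section{Checkerboard nodes of higher period}

Let $q\ge2$, and let $E\subset(\Z/q\Z)^d$ be a set in which no two elements differ in exactly one coordinate. We call $S=\{\xi_r:r\bmod q\in E\}$ a \emph{checkerboard set of period $q$}, provided that it is nonempty. The sets \eqref{Sq} are examples. We bound $\delta(S)$ in general, improve the bound in the plane, and then construct extremal grids for $q=3$.

\begin{enumerate}[{Case} I.]
\item Arbitrary $d$ and $q$.

Let $\mu$ be as in \eqref{mu} and choose $\beta_i<\mu n_i$. Equip the functions on $X_i$ with the inner product of Lemma \ref{lem-metric}, and the functions on $X$ with the tensor product of these inner products. Let $e_\al$, $\al\in B$, be the products of the univariate orthonormal polynomials. Consider a nonzero function $g=\sum_\al\hat g_\al e_\al$ supported in $S$.

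Fix $i$. On each of the other axes, choose an orthonormal basis whose members are each supported on one residue class. Expand $g=\sum_bg_b(x_i)\,b$ in the products $b$ of these basis functions. Each $g_b$ is a linear combination of restrictions of $g$ to grid lines in direction $i$, and for all these lines the residues of the other $d-1$ indices are the same. By the condition on $E$, the function $g_b$ is supported on one residue class of $X_i$. Apply \eqref{metric} to each $g_b$ and use Parseval's identity in the other variables. This gives
$$\sum_\al\al_i\,\hat g_\al^2\ge\beta_i\sum_\al\hat g_\al^2.$$
Since $\deg g=\max\{|\al|:\hat g_\al\ne0\}$, summing over $i$ yields $\deg g\ge\sum_i\beta_i$. Letting $\beta_i\to\mu n_i$, we get $\deg g\ge\mu N$. By Lemma \ref{lem-dual},
\begin{equation}\label{upper}
\delta(S)\le(1-\mu)N.
\end{equation}

\item $d=2$ and arbitrary $q$.

After enlarging $E$ to the graph of a permutation, we may write $S=\bigcup_cY_c\times Z_c$, where $Y_c$ and $Z_c$ run through the residue classes of $X_1$ and $X_2$. Let $a\in Y_c\times Z_c$ and choose $c'\ne c$. Any two residue classes interlace. Hence $(Y_c\times Z_c)\cup(Y_{c'}\times Z_{c'})$ is an ordinary checkerboard set of the grid $(Y_c\cup Y_{c'})\times(Z_c\cup Z_{c'})$. By Theorem \ref{thm-cb}, the node $a$ has a Lagrange basis polynomial for this set of degree at most
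$$(\#Y_c+\#Z_c+\#Y_{c'}+\#Z_{c'}-2)/2.$$
For each remaining residue $j$, multiply by the monic univariate polynomial whose zeros form the smaller of the sets $Y_j$ and $Z_j$, taken in the corresponding variable. This factor vanishes on $Y_j\times Z_j$, does not vanish at $a$, and has degree at most $(\#Y_j+\#Z_j)/2$. After normalization, the product is a Lagrange basis polynomial for $S$ of degree at most $(\#X_1+\#X_2-2)/2=N/2$.

This bound is attained for every $q$. If $n_1=n_2$, both axes are equally spaced and $\tau\equiv n_1\pmod q$, then $S_{\tau,q}$ contains $n_1+1$ collinear nodes.

\item $d=3$ and $q=3$.

Fix $m\ge1$. We first construct $3m$ real nodes on which the indicator functions of the residue classes have degree at most $2m$. Let $F(x)=\prod_{j=1}^m(x-z_j)$, where the $z_j$ are the zeros of $1+x^{2m}$ in the lower half-plane. For real $x$ we have $|F(x)|^2=1+x^{2m}$. With $\zeta=e^{2\pi\sqrt{-1}/3}$, define real polynomials of degree at most $m$ by
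$$A_c(x)=x^m-2\re\big(\zeta^{c-1}F(x)\big),\qquad c\in\Z/3\Z.$$
The three numbers $2\re(\zeta^{c-1}F)$ have sum $0$, and their squares have sum $6|F|^2$. Therefore
\begin{equation}\label{pell}
A_0A_1+A_1A_2+A_2A_0=3x^{2m}-3|F|^2=-3.
\end{equation}
As $x$ decreases from $+\infty$ to $-\infty$, the phase $\psi(x)=\sum_j\arg(x-z_j)$ increases from $0$ to $m\pi$. The function $t(x)=x^m/|F(x)|$ takes values in $(-1,1)$, with limits $1$ at $+\infty$ and $(-1)^m$ at $-\infty$. For $0\le r\le3m-1$, consider the interval on which $\psi=r\pi/3+\theta$ with $0<\theta<\pi/3$. There
$$(-1)^rA_r(x)/|F(x)|=(-1)^rt(x)-2\cos(\theta-2\pi/3).$$
The right side has the limit $(-1)^rt+1>0$ at the end $\theta=0$ and the limit $(-1)^rt-1<0$ at the end $\theta=\pi/3$. At $+\infty$ and $-\infty$ these limits are $2$ and $-2$. So the interval contains a zero $\xi_r$ of $A_r$, and $\xi_0>\cdots>\xi_{3m-1}$. By \eqref{pell}, the polynomials $\phi_c=-A_{c+1}A_{c+2}/3$ add up to $1$. Since $\phi_c(\xi_r)=0$ for $r\not\equiv c$, they are the required indicator functions.

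Use these nodes on all three axes, so that $N=9m-3$, and put
$$g(x_1,x_2,x_3)=\det\big(\phi_c(x_i)\big)_{0\le c\le2,~1\le i\le3}.$$
The value $g(\xi_r)$ is nonzero exactly when $r_1,r_2,r_3$ are distinct modulo $3$. Thus $g$ is nonzero and supported in $S_{0,3}$. The span of the $\phi_c$ contains $1$, so it has a basis with degrees $0$, at most $2m-1$, and at most $2m$. Computing the determinant in this basis gives $\deg g\le4m-1$. By Lemma \ref{lem-dual},
$$\delta(S_{0,3})\ge5m-2=\lfloor5N/9\rfloor.$$
This matches \eqref{upper}, because $\mu=4/9$.
\end{enumerate}

The three cases together give our last result.

\begin{thm}\label{thm-q}
Let $S$ be a checkerboard set of period $q\ge2$ in an arbitrary grid $X\subset\R^d$.
\begin{enumerate}[(i)]
\item If $q$ is even or $d=2$, then $\delta(S)\le\lfloor N/2\rfloor$. For every $q$, equality holds on arbitrarily large planar grids.
\item If $q$ is odd, then $\delta(S)\le\lfloor(q^2+1)N/(2q^2)\rfloor$.
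\item For every $m\ge1$ there is a grid in $\R^3$ with $3m$ nodes on each axis such that $\delta(S_{0,3})=\lfloor5N/9\rfloor$. For $m\ge2$ this exceeds $\lfloor N/2\rfloor$.
\end{enumerate}
\end{thm}

The extremal examples persist in higher dimensions on adding axes with $n_i=0$. For a numerical instance of (iii), take $X_1=X_2=X_3=\{8,7,3,-3,-7,-8\}$. Here $\om'(\xi_{r+3})=-\om'(\xi_r)$ for $r=0,1,2$, so the three indicator functions have degree at most $4$, and the determinant argument applies with $m=2$. The $72$ nodes of $S_{0,3}$ require degree $8$, whereas the $108$ nodes of the ordinary checkerboard set $S_0$ require only degree $7$.

\begin{thebibliography}{99}

\bibitem{Bos06} L. Bos, M. Caliari, S. De Marchi, M. Vianello and Y. Xu, Bivariate Lagrange interpolation at the Padua points: the generating curve approach, \emph{J. Approx. Theory} 143 (2006), 15--25.

\bibitem{Bos07} L. Bos, S. De Marchi, M. Vianello and Y. Xu, Bivariate Lagrange interpolation at the Padua points: the ideal theory approach, \emph{Numer. Math.} 108 (2007), 43--57.

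\bibitem{CGW} L. Cao, S. Ghimire and X.-S. Wang, Bivariate Lagrange interpolation at the checkerboard nodes, arXiv:2107.06380 (2021).

\bibitem{DE17} P. Dencker and W. Erb, A unifying theory for multivariate polynomial interpolation on general Lissajous-Chebyshev nodes, arXiv:1711.00557 (2017).

\bibitem{EGH96} D. Eisenbud, M. Green and J. Harris, Cayley--Bacharach theorems and conjectures, \emph{Bull. Amer. Math. Soc.} 33 (1996), 295--324.

\bibitem{FW94} G. Faltings and G. W\"ustholz, Diophantine approximations on projective spaces, \emph{Invent. Math.} 116 (1994), 109--138.

\bibitem{Floater17} M. S. Floater, Polynomial interpolation on interlacing rectangular grids, \emph{J. Approx. Theory} 222 (2017), 64--73.

\bibitem{Harris18} L. A. Harris, Alternation points and bivariate Lagrange interpolation, \emph{J. Comput. Appl. Math.} 340 (2018), 43--52.

\bibitem{HS21} L. A. Harris and B. Simanek, Interpolation and cubature for rectangular sets of nodes, \emph{Proc. Amer. Math. Soc.} 149 (2021), 3485--3497.

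\bibitem{LSX09} H. Li, J. Sun and Y. Xu, Cubature formula and interpolation on the cubic domain, \emph{Numer. Math. Theory Methods Appl.} 2 (2009), 119--152.

\bibitem{MB82} H. M. M\"oller and B. Buchberger, The construction of multivariate polynomials with preassigned zeros, in \emph{Computer Algebra}, Lecture Notes in Comput. Sci. 144, Springer, 1982, 24--31.

\bibitem{Smolensky87} R. Smolensky, Algebraic methods in the theory of lower bounds for Boolean circuit complexity, in \emph{Proc. 19th ACM Symposium on Theory of Computing}, 1987, 77--82.

\bibitem{Totaro94} B. Totaro, Tensor products of semistables are semistable, in \emph{Geometry and Analysis on Complex Manifolds}, World Scientific, 1994, 242--250.

\bibitem{Xu96} Y. Xu, Lagrange interpolation on Chebyshev points of two variables, \emph{J. Approx. Theory} 87 (1996), 220--238.

\end{thebibliography}
\end{document}
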